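# Vanishing diffusivity selects the solution of least norm: a short proof of a theorem of Mescolini, Pitcho and Sorella

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mescolini, Pitcho and Sorella considered divergence-free fields in $L^1_{loc}((0,T];BV)\cap L^2$. They proved that vanishing diffusivity and mollification select the same solution of the advection equation, and that there is no anomalous dissipation. We prove the full theorem from one observation: in space-time $L^2$, all approximate solutions lie in a closed ball whose interior contains no weak solution. The weak solutions form a convex set, so this set touches the ball in only one point. The proof uses no backward equation, no duality and no continuity in time. It also gives strong convergence.

## 1. The theorem

Let $Q_T=(0,T)\times\mathbb T^d$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb T^d)$ and $\|\cdot\|_T$ for the norm of $L^2(Q_T)$. Fix an initial datum $f\in L^\infty(\mathbb T^d)$. For a divergence-free $b\in L^1(Q_T;\mathbb R^d)$ and $\nu\ge0$, let $P(b,\nu)$ be the problem
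$$
\partial_tu+\operatorname{div}(bu)=\nu\Delta u,\qquad u(0)=f .
$$
A *solution* always means a bounded weak solution, that is, a function $u\in L^\infty(Q_T)$ such that
$$
\int_{Q_T}u\,(\partial_t\phi+b\cdot\nabla\phi+\nu\Delta\phi)+\int_{\mathbb T^d}f\,\phi(0)=0
\qquad\text{for all }\phi\in C_c^\infty([0,T)\times\mathbb T^d).\tag{1}
$$

A *standard mollifier* is a function $w\in C_c^\infty((0,1)^d)$ with $w\ge0$ and $\int w=1$. We put $w^\delta=\delta^{-d}w(\cdot/\delta)$ and convolve in space only.

For $b\in L^2(Q_T)$ and $\nu,\delta\in(0,1)$, the problems $P(b,\nu)$ and $P(b*w^\delta,0)$ have unique solutions, denoted by $\rho^\nu$ and $\tilde\rho^\delta$ (see Section 3). A *vanishing diffusivity solution* is a weak-star limit in $L^\infty(Q_T)$ of $\rho^{\nu_n}$ along some sequence $\nu_n\downarrow0$.

**Theorem.** *Let $b\in L^1_{loc}((0,T];BV(\mathbb T^d;\mathbb R^d))\cap L^2(Q_T;\mathbb R^d)$ be divergence-free, and let $f\in L^\infty(\mathbb T^d)$. Then $P(b,0)$ has exactly one solution $\rho$ of least $L^2(Q_T)$ norm, and the following hold.*

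*(a) As $\nu\downarrow0$, $\rho^\nu\to\rho$ weakly-star in $L^\infty(Q_T)$ and strongly in $L^2(Q_T)$. In particular, $\rho$ is the unique vanishing diffusivity solution.*

*(b) For every standard mollifier, $\tilde\rho^\delta\to\rho$ in the same two senses as $\delta\downarrow0$.*

*(c) There is no anomalous dissipation:*
$$
\lim_{\nu\downarrow0}\ \nu\int_0^T\|\nabla\rho^\nu(t)\|^2\,dt=0 .
$$

This is [MPS, Theorem 1.4], under the same hypotheses, with strong convergence and the least-norm characterisation added.

## 2. Previous results and what is new

For $b\in L^1((0,T);BV)$, bounded solutions are unique and conserve energy. This is due to Ambrosio [A], who extended the theory of DiPerna and Lions [DL]. Depauw [D] showed that uniqueness can fail under the hypotheses of the Theorem. Pitcho [P1] proved selection by mollification for bounded fields with such an initial singularity, and later treated the zero-noise limit of trajectories [P2].

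The proof in [MPS] is by duality. It solves three backward problems (inviscid, diffusive and mollified) and proves two duality formulas. It constructs time-continuous representatives and uses three Arzelà–Ascoli arguments to obtain convergence at fixed times. Part (c) needs a separate argument, which splits the time interval, as in [DRP], and compares $\rho^\nu$ with an auxiliary diffusive solution started at a positive time.

Three other results are close to this note.

- Ambrosio, Crippa, Figalli and Spinolo [ACFS] proved existence and uniqueness of *strongly time-continuous* solutions for a class of bounded fields that are $BV$ in space-time away from $t=0$.
- Pitcho [P3, Theorem 1.3] proved on $\mathbb R^d$ that exactly one bounded solution has non-increasing $L^2$ norm. He allows any strictly convex entropy and a closed countable set of singular times. His uniqueness proof shows that monotonicity makes the distance between two solutions right-continuous in time, and then propagates that distance.
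- Renormalisation of all bounded solutions *up to the initial time* is known to exclude anomalous dissipation; see [BBDM]. This hypothesis fails for Depauw's field.

**What is new is the proof.** Statements (a), (b) and (c) all follow from a single lower bound on the space-time norm of weak solutions. None of the constructions from [MPS] listed above is needed.

The uniqueness criterion in Step 2 below is closely related to those of [ACFS] and [P3], and I do not claim the principle that an energy condition restores uniqueness. One could also approach (a) and (b) by adapting those results to the present setting. That route passes through time traces and strong continuity at $t=0$, and leaves (c) to be proved. Here uniqueness is one application of the parallelogram law, and (c) is one integration of the energy inequality.

## 3. Standard facts

We use three standard facts about a divergence-free field $b\in L^1(Q_T;\mathbb R^d)$. All three are also used in [MPS].

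**(A) Energy is constant at positive times** (Ambrosio [A]). *If $b\in L^1_{loc}((0,T);BV)$ and $u$ solves $P(b,0)$, then there is a constant $e$ such that $\|u(t)\|=e$ for a.e. $t\in(0,T)$.*

**(B) The parabolic energy inequality** (see [BCC]). *If $b\in L^2(Q_T)$ and $\nu>0$, then $P(b,\nu)$ has a unique solution $\rho^\nu$. It satisfies $|\rho^\nu|\le\|f\|_{L^\infty}$, $\nabla\rho^\nu\in L^2(Q_T)$, and*
$$
\|\rho^\nu(t)\|^2+\nu\int_0^t\|\nabla\rho^\nu(s)\|^2\,ds\le\|f\|^2\qquad\text{for a.e. }t\in(0,T).\tag{2}
$$
(We do not need the sharp coefficient $2\nu$.)

**(C) Cauchy–Lipschitz theory.** *The field $b*w^\delta$ is divergence-free and lies in $L^1((0,T);C^1)$, so its flow $X_t$ preserves Lebesgue measure. The unique solution of $P(b*w^\delta,0)$ is $\tilde\rho^\delta(t)=f\circ X_t^{-1}$. Hence $|\tilde\rho^\delta|\le\|f\|_{L^\infty}$ and $\|\tilde\rho^\delta(t)\|=\|f\|$.*

Fact (A) says nothing about the singular time $t=0$, and it holds for every one of Depauw's non-unique solutions. For completeness, the Appendix proves (A) and (B), so that nothing is taken from [MPS] or [A] without proof.

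## 4. Proof of the Theorem

Let $S$ be the set of solutions of $P(b,0)$. By (1), $S$ is convex. Put $R=\sqrt T\,\|f\|$.

**Step 1. Every $u\in S$ satisfies $\|u\|_T\ge R$.**

Let $e$ be the constant in (A). For $0<h<T$, choose a smooth non-increasing function $\eta$ on $[0,T]$ with $\eta(0)=1$ and $\eta=0$ on $[h,T]$. Take $\phi=\eta(t)g(x)$ in (1), with $g\in C^\infty(\mathbb T^d)$. Since $\int_0^T|\eta'|=1$, we get
$$
\int_{\mathbb T^d}fg\ \le\ e\,\|g\|+\|u\|_{L^\infty}\|\nabla g\|_{L^\infty}\int_0^h\!\!\int_{\mathbb T^d}|b| .
$$
Let $h\to0$, and then let $g\to f$ in $L^2$. This gives $\|f\|\le e$, so $\|u\|_T=\sqrt T\,e\ge R$.

**Step 2. At most one $u\in S$ satisfies $\|u\|_T\le R$.**

If $u$ and $v$ are two such solutions, then $(u+v)/2\in S$. By the parallelogram law and Step 1,
$$
\|u-v\|_T^2=2\|u\|_T^2+2\|v\|_T^2-4\Big\|\frac{u+v}2\Big\|_T^2\le 2R^2+2R^2-4R^2=0 .
$$

**Step 3. Proof of (a) and (b).**

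Let $u_n=\rho^{\nu_n}$ with $\nu_n\to0$, or let $u_n=\tilde\rho^{\delta_n}$ with $\delta_n\to0$. By (B) or (C),
$$
|u_n|\le\|f\|_{L^\infty},\qquad \|u_n\|_T\le R .
$$
So every subsequence has a further subsequence that converges weakly-star in $L^\infty(Q_T)$. We can pass to the limit in (1), because $\nu_n\Delta\phi\to0$, respectively $b*w^{\delta_n}\to b$, in $L^1(Q_T)$. The limit therefore lies in $S$. By weak lower semicontinuity, its norm is at most $R$.

By Step 2, all these limits, for both schemes and all mollifiers, are the same function $\rho$. Hence the whole sequence $u_n$ converges weakly-star to $\rho$. By Steps 1 and 2, $\|\rho\|_T=R$ and $\rho$ is the unique element of least norm in $S$. Finally,
$$
\|u_n-\rho\|_T^2\le2R^2-2\int_{Q_T}u_n\,\rho\ \longrightarrow\ 0 .
$$

**Step 4. Proof of (c).**

Extend $b$ by zero for $T<t\le T+1$. The extended field satisfies the hypotheses of the Theorem with $T+1$ in place of $T$. By uniqueness in (B), its diffusive solutions extend the original ones, and we still call them $\rho^\nu$. Step 3 on the longer interval gives $\|\rho^\nu\|_{T+1}^2\to(T+1)\|f\|^2$.

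The function $D_\nu(t)=\nu\int_0^t\|\nabla\rho^\nu(s)\|^2ds$ is non-negative and non-decreasing. Integrating (2) over $(0,T+1)$ therefore gives
$$
D_\nu(T)\le\int_0^{T+1}D_\nu(t)\,dt\le(T+1)\|f\|^2-\|\rho^\nu\|_{T+1}^2\ \longrightarrow\ 0 .\qquad\blacksquare
$$

## 5. Two by-products

**Dependence on the datum.** Write $\rho_f$ for the selected solution with datum $f$. The map $f\mapsto\rho_f$ is linear, being a limit of the linear maps $f\mapsto\rho^\nu$. By (A) and $\|\rho_f\|_T=R$, we have $\|\rho_f(t)\|=\|f\|$ for a.e. $t$. Hence, for bounded data $f$ and $g$,
$$
\|\rho_f(t)-\rho_g(t)\|=\|f-g\|\qquad\text{for a.e. }t .
$$
This gives the continuous dependence asked about in [MPS, Remark 1.6]. Compare the contraction estimates for entropy-monotone solutions in [P3].

**Other approximations.** Square integrability of $b$ was used only in (B), and integrability of the $BV$ norm near $T$ only in Step 4. So suppose only that $b\in L^1(Q_T)\cap L^1_{loc}((0,T);BV)$ is divergence-free. Let $u_n$ solve $P(b_n,\nu_n)$, where $b_n\to b$ in $L^1(Q_T)$ and $0\le\nu_n\to0$. If $(u_n)$ is bounded in $L^\infty$ and $\|u_n\|_T\le R$, then Steps 1–3 apply unchanged, and $u_n$ converges in $L^2(Q_T)$ to the solution of least norm. This covers every smooth divergence-free approximation of $b$ in $L^1$. It also covers simultaneous mollification and diffusion at any relative rate.

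## Appendix. Proofs of the standard facts (A) and (B)

Nothing in this appendix is new. The proof of (B) is the usual commutator argument. The proof of (A) is Ambrosio's, which builds on Bouchut's use of anisotropic kernels, with the choice of kernel due to Alberti. See the expositions [C] and [DeL].

Call $k$ a *kernel* if $k\in C_c^\infty(\mathbb R^d)$, $k\ge0$ and $\int k=1$. Write $v_\varepsilon(t,x)=\int v(t,x-\varepsilon z)k(z)\,dz$. Let $u$ solve $P(b,\nu)$ with $\nu\ge0$. By (1), $u_\varepsilon$ is smooth in $x$ and absolutely continuous in $t$, with $u_\varepsilon(0)=f_\varepsilon$ and
$$
\partial_tu_\varepsilon+b\cdot\nabla u_\varepsilon-\nu\Delta u_\varepsilon=\operatorname{div}F^\varepsilon,\qquad F^\varepsilon:=b\,u_\varepsilon-(bu)_\varepsilon .\tag{3}
$$
Since $\operatorname{div}b=0$, every term of this equation is an integrable function.

### Proof of (B)

Choose smooth divergence-free $b_n\to b$ and smooth $f_n\to f$, both in $L^1$, with $|f_n|\le\|f\|_{L^\infty}$. By the maximum principle, the corresponding classical solutions are bounded by $\|f\|_{L^\infty}$. Any weak-star limit point solves $P(b,\nu)$ and obeys the same bound.

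Now let $u$ be any solution. Since $b\in L^2$ and $u\in L^\infty$, both $bu_\varepsilon$ and $(bu)_\varepsilon$ tend to $bu$ in $L^2(Q_T)$. Thus $\|F^\varepsilon\|_T\to0$. Multiply (3) by $2u_\varepsilon$ and integrate. The transport term vanishes, and $2|F^\varepsilon\cdot\nabla u_\varepsilon|\le\nu|\nabla u_\varepsilon|^2+\nu^{-1}|F^\varepsilon|^2$. Therefore
$$
\|u_\varepsilon(t)\|^2+\nu\int_0^t\|\nabla u_\varepsilon(s)\|^2ds\le\|f\|^2+\nu^{-1}\|F^\varepsilon\|_T^2\qquad(0\le t\le T).
$$
Letting $\varepsilon\to0$ shows that $\nabla u\in L^2(Q_T)$ and that $u$ satisfies (2). Applied to the difference of two solutions, which has datum $0$, inequality (2) gives uniqueness. $\square$

### Proof of (A)

By scaling, assume $|u|\le1$. Fix an open interval $I\Subset(0,T)$ and put $\Omega=I\times\mathbb T^d$. It suffices to show that the distribution
$$
\sigma=\partial_t(u^2)+\operatorname{div}(bu^2)
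$$
vanishes on $\Omega$. Testing with functions of $t$ alone then shows that $\|u(t)\|^2$ has zero derivative on every such $I$.

On $\Omega$, write $\partial_jb_i=M_{ij}\,\mu$, where $\mu$ is a finite positive measure and $M$ is a bounded Borel matrix field. Since $\operatorname{div}b=0$, we have $\operatorname{tr}M=0$ $\mu$-a.e.

*A bound for each kernel.* Multiplying (3), with $\nu=0$, by $2u_\varepsilon$ shows that $2u_\varepsilon\operatorname{div}F^\varepsilon\to\sigma$ in distributions. Differentiating the convolutions gives
$$
\operatorname{div}F^\varepsilon(t,x)=\int u(t,x-\varepsilon z)\,\frac{b(t,x)-b(t,x-\varepsilon z)}{\varepsilon}\cdot\nabla k(z)\,dz .
$$
For fixed $z$, the difference quotient is the average over $s\in[0,1]$ of the translates by $s\varepsilon z$ of the vector measure $(Mz)\mu$. Hence, for $\psi\in C_c^\infty(\Omega)$,
$$
\int_\Omega|\psi|\,|\operatorname{div}F^\varepsilon|\le\int_{\mathbb R^d}\int_0^1\!\!\int_\Omega|\psi(t,x+s\varepsilon z)|\;|M(t,x)z\cdot\nabla k(z)|\;d\mu\,ds\,dz .
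$$
For a matrix $A$, put $\Lambda(A,k)=\int|Az\cdot\nabla k(z)|\,dz$. Letting $\varepsilon\to0$, we obtain
$$
|\langle\sigma,\psi\rangle|\le2\int_\Omega|\psi|\,\Lambda(M,k)\,d\mu .
$$
By the Riesz and Radon–Nikodym theorems, $\sigma=\theta\mu$ for some function $\theta$. This function does not depend on $k$, and for every kernel $k$,
$$
|\theta|\le2\Lambda(M,k)\qquad\mu\text{-a.e.}\tag{4}
$$

*Choice of kernel.* Fix one kernel $k$. For a trace-free matrix $A$ and an integer $N\ge1$, set
$$
k_{A,N}(z)=\frac1N\int_0^Nk(e^{sA}z)\,ds .
$$
This is a kernel, because $\det e^{sA}=1$. Moreover,
$$
Az\cdot\nabla k_{A,N}(z)=\frac1N\int_0^N\frac{d}{ds}\,k(e^{sA}z)\,ds=\frac{k(e^{NA}z)-k(z)}N ,
$$
so $\Lambda(A,k_{A,N})\le2/N$.

Outside a single $\mu$-null set, $M$ is trace-free and (4) holds for all the countably many kernels $k_{A,N}$ with $A$ rational and trace-free. Fix a point $(t,x)$ outside this set and an integer $N$. Let $A\to M(t,x)$ through rational trace-free matrices. Then $k_{A,N}\to k_{M(t,x),N}$ in $C^1$, with supports in a fixed ball, so (4) gives $|\theta(t,x)|\le4/N$. Since $N$ is arbitrary, $\theta=0$ $\mu$-a.e. Hence $\sigma=0$. $\square$
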